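\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bq}{\mathbf{q}}
\newcommand{\Bolt}{\mathrm{Bolt}_{\bq}}
\newcommand{\vv}{\mathrm{v}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ff}{\mathrm{f}}
\newcommand{\pv}{p_{\mathrm v}}
\newcommand{\pe}{p_{\mathrm e}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}

\title[Percolation on Boltzmann triangulations]{Percolation on Boltzmann triangulations\\ via the three roots of a cubic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60K35, 60D05, 05A16}

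\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bernardi, Curien and Miermont on the origin cluster of site and bond percolation on a critical Boltzmann triangulation. The two models are treated together, and every computation is done by hand. One root of an explicit cubic equation gives the disk partition functions of the cluster, and we show that another root gives its face weights. The thresholds $1/2$ and $(2\sqrt3-1)/11$, and the exponents $5/2$, $5/3$ and $3/2$, are then read from one Taylor expansion. We also show that the probability that the cluster has $n$ vertices is asymptotic to a constant times $n^{-20/7}$ at the threshold.
\end{abstract}

\maketitle

\section{Introduction}

Percolation on random planar maps has mostly been approached in two ways. The peeling process follows an interface step by step. It gave the threshold for site percolation on the uniform infinite planar triangulation \cite{Ang}, and for bond percolation on its half-plane version \cite{AC}. Combinatorial decompositions describe a whole object at once: the boundary of a cluster in \cite{CK}, and the cluster itself in the work of Bernardi, Curien and Miermont \cite{BCM}. These authors showed that the origin cluster of a critical Boltzmann triangulation is again a Boltzmann map, whose face weights and size undergo a phase transition. Their proof solves different functional equations for the two models, and relies on computer algebra for both the elimination and the singularity analysis.

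We prove their theorem without enumerating the islands that fill the faces of the cluster. We start instead from clusters with a boundary, whose partition functions follow from a classical formula by substitution. Tutte's equation is linear in the face weights, and we use it to recover these weights from the partition functions.

\subsection*{Boltzmann maps and the main result}
Given non-negative numbers $\bq=(q_k)_{k\ge1}$, the weight of a rooted planar map $\fm$ is $\Bolt(\fm)=\prod_f q_{\deg(f)}$, the product being over its faces. The sequence $\bq$ is \emph{admissible} if the total weight is finite, and the normalized measure is then the \emph{$\bq$-Boltzmann distribution}. Write $\vv(\fm)$ for the number of vertices. An admissible sequence is \emph{critical} if $\sum_\fm \vv(\fm)^2\,\Bolt(\fm)=\infty$, and \emph{subcritical} otherwise. Throughout, $C$ denotes a constant in $(0,\infty)$ which may depend on the model and change from one occurrence to the next. As in \cite{BCM}, a sequence is \emph{orthodox with exponent $\beta$} if its $k$th term is asymptotic to $C\varrho^kk^{-\beta}$ for some $\varrho>0$.

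Let $z_0=432^{-1/4}$. By Tutte's enumeration, the number of triangulations with $n$ faces ($n$ even, loops and multiple edges allowed) is asymptotic to $Cz_0^{-n}n^{-5/2}$. The \emph{critical Boltzmann triangulation} $M$ is chosen with probability proportional to $z_0^{\#\text{faces}}$, and so $\mathbb E[\vv(M)]<\infty$.

Color each vertex of $M$ black with probability $\pv$ and each edge black with probability $\pe$, independently, where
\[
(\pv,\pe)=(p,1)\ \text{ for site percolation},\qquad (\pv,\pe)=(1,p)\ \text{ for bond percolation}.
\]
An edge is \emph{open} if it is black and so are its endpoints. When the root edge is open, the \emph{origin cluster} $\fC$ is the connected component of open edges containing it, viewed as a rooted map. Set
\[
p_c=\frac12\ \text{ (site)},\qquad p_c=\frac1{1+2\sqrt3}=\frac{2\sqrt3-1}{11}\ \text{ (bond)}.
\]

\begin{theorem}[Main result]\label{thm:main}
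Consider either model with $p\in(0,1)$, and condition on the root edge being open. There is an admissible orthodox sequence $\bq$ such that $\fC$ is a $\bq$-Boltzmann map conditioned to have at least one edge. Moreover:
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{|c|c|c|c|}
\hline
 & p<p_c & p=p_c & p>p_c\\ \hline
\text{exponent of }\bq & 5/2 & 5/3 & 3/2\\ \hline
\bq\text{ is} & \text{subcritical} & \text{critical} & \text{critical}\\ \hline
\PP(\vv(\fC)=n) & \le Ce^{-n/C} & \sim Cn^{-20/7} & \sim Cn^{-5/2}\\ \hline
\end{array}
\]
\end{theorem}

This is \cite[Theorem 1.1]{BCM}, with its polynomial decay made precise. That statement formally includes $p=0$ and $p=1$, which are degenerate. At $p=0$ the conditioning event is null. At $p=1$ we have $\fC=M$ and $q_k=z_0\mathbf 1_{k=3}$. This sequence is not orthodox, and the other assertions follow from Tutte's enumeration.

At $p_c$ the theorem gives $\PP(\vv(\fC)\ge n)\sim Cn^{-13/7}$. This exponent was derived heuristically in \cite[Section 5.4]{BCM}, and the tail estimate was proved for site percolation by Albenque and M\'enard \cite{AM}. We have not found the bond case in the literature.

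\subsection*{A word on the proof and on earlier work}
Section~\ref{sec:islands} computes the disk partition functions of the cluster in terms of a rational function $X$ of degree three. Section~\ref{sec:cubic} shows that they come from one root of the equation $X(s)=x$, and the weights $q_k$ from another. This step replaces the reef decomposition, the equations with catalytic variables and the eliminations of \cite[Sections 2 and 3]{BCM}. Section~\ref{sec:size} deduces the size of the cluster by Lagrange inversion, and criticality is then read from its definition.

Apart from the asymptotic count above, we use two facts about maps, neither of which involves percolation: the partition function \eqref{eq:Z} of triangulations of polygons, and the enumeration \eqref{eq:BDG} of pointed maps. No result of \cite{BCM} is assumed.

Several ingredients are borrowed. The island decomposition is that of \cite{BCM}, after \cite{BBG}. Cutting a boundary into simple pieces goes back to \cite{BIPZ} (see \cite{BGF} for the link with free cumulants), and was applied to site percolation by Curien and Kortchemski \cite{CK}. The relation \eqref{eq:cut} is the classical cut equation of matrix models \cite{BIPZ}. Using several sheets of a resolvent is also familiar from the physics literature on percolation and the Potts model, see \cite{Kaz,ANW}.

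The closest rigorous works are the following. M\'enard \cite{Men} simplified the analysis of the site model by a rational parametrization, starting from the functional equations of \cite{BCM} and with computer assistance. Curien and Richier \cite{CR} treated bond percolation on bipartite Boltzmann maps by peeling; their results do not cover triangulations. Section~\ref{sec:size} adapts their Tauberian argument \cite[Section 2]{CR} to non-bipartite maps.

\section{Islands and clusters with a boundary}\label{sec:islands}

\subsection{Maps}
Maps are finite, planar and rooted, and $\ee(\fm)$ is the number of edges of $\fm$. The \emph{root face} lies to the right of the root edge, and its degree is the \emph{perimeter}. The vertices and edges incident to it are \emph{outer}, and the others are \emph{inner}. The \emph{atomic map} has one vertex, no edge and perimeter $0$. The boundary is \emph{simple} if the outer edges form a simple cycle. A loop counts as such a cycle, but a single non-loop edge does not.

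For $k\ge1$, let $\mathcal S_k$ be the set of maps with a simple boundary of length $k$ whose non-root faces are triangles. Let $\ff(\ft)$ be the number of these triangles, and put $Z_k=\sum_{\ft\in\mathcal S_k}z_0^{\ff(\ft)}$. With $\gamma=3^{1/4}$, we have
\begin{equation}\label{eq:Z}
w+\sum_{k\ge1}Z_kw^{k-1}=\gamma\sqrt3-\frac{1-(1-2\gamma w)^{3/2}}{2w},\qquad |w|\le\frac1{2\gamma}.
\end{equation}
This is Krikun's formula \cite{Kri}. It appears in \cite[Section 2.1]{CLG} as
\[
\sum_{k\ge1}Z(k)z^{k-1}=\frac12+\frac{(1-12z)^{3/2}-1}{24\sqrt3\,z},
\]
where the weight is $z_0^2$ per inner vertex and $Z(2)$ includes the single edge. A map of $\mathcal S_k$ with $n$ inner vertices has $2n+k-2$ triangles, so \eqref{eq:Z} follows on setting $z=z_0w$ and dividing by $z_0=1/(2\sqrt3\gamma)$.

\subsection{The island decomposition}
Fix one of the two models and $p\in(0,1)$. Note that $\pv\pe=p$ in both cases. For $\ft\in\mathcal S_k$, let $\pi(\ft)$ be the probability, given that the outer vertices are black, that no inner edge incident to an outer vertex is open. Define
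\[
I_k=\sum_{\ft\in\mathcal S_k}z_0^{\ff(\ft)}\pi(\ft),\qquad \theta_k=\frac{p^{k/2}}{\pv},\qquad q_k=\theta_kI_k .
\]
We have $0<q_k<\infty$, since $I_k\le Z_k$ and $\pi$ is positive on the wheel with $k$ spokes.

The \emph{disk partition function} $W_\ell$ is the total $\bq$-weight of the maps of perimeter $\ell$, where the root face receives no weight. In particular $W_0=1$. Let $\widehat W_\ell$ be the same sum restricted to maps with a simple boundary.

\begin{lemma}\label{lem:islands}
We have $\sum_\fm\vv(\fm)\Bolt(\fm)<\infty$. Given that the root edge is open, $\fC$ is a $\bq$-Boltzmann map conditioned to be non-atomic. Moreover $\widehat W_k=\theta_kZ_k$ for every $k\ge1$.
\end{lemma}

\begin{proof}
Fix a non-atomic map $\fc$ and a corner in each of its faces $f$. Consider triangulations with a distinguished copy of $\fc$ having the same root. Cutting along both sides of the edges of $\fc$ puts them in bijection with the families of \emph{islands} $\ft_f\in\mathcal S_{\deg(f)}$.

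The copy is the origin cluster exactly when its vertices and edges are black and no other edge incident to it is open. Given the first condition, the second splits into independent events, one for each island, of probabilities $\pi(\ft_f)$. Euler's formula gives $\pv^{\vv(\fc)}\pe^{\ee(\fc)}=\pv^2\prod_f\theta_{\deg(f)}$. Therefore
\[
\PP(\text{root edge open},\ \fC=\fc)\ \propto\ \pv^{\vv(\fc)}\pe^{\ee(\fc)}\prod_fI_{\deg(f)}=\pv^2\,\Bolt(\fc).
\]
The first two assertions follow, since $\vv(\fC)\le\vv(M)$.

Now take a map of $\mathcal S_k$, color its outer vertices and edges black, and percolate the rest. The cluster $\fc$ of the boundary has a simple boundary of length $k$. Applying the same decomposition to its non-root faces and summing over $\fc$, we get
\[
Z_k=\sum_\fc\pv^{\vv(\fc)-k}\pe^{\ee(\fc)-k}\prod_{f\text{ non-root}}I_{\deg(f)}=p^{-k}\pv^2\,\theta_k\widehat W_k=\widehat W_k/\theta_k.\qedhere
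\]
\end{proof}

The following estimates are proved in Section~\ref{sec:cubic}.

\begin{proposition}[Asymptotic weights]\label{prop:asymp}
There are numbers $0<b\le c$, equal if and only if $p=p_c$, such that
\[
q_k\sim C\,c^{-k}k^{-\beta}\qquad\text{and}\qquad W_\ell\sim C\,b^{\ell}\ell^{-\beta^*}.
\]
Here $(\beta,\beta^*)$ equals $(\frac52,\frac32)$ for $p<p_c$, $(\frac53,\frac53)$ for $p=p_c$, and $(\frac32,\frac52)$ for $p>p_c$.
\end{proposition}

\subsection{Reduction to a rational function}
Consider the generating functions
\[
G(x)=\sum_{\ell\ge0}W_\ell x^{-\ell-1},\qquad Q(x)=\sum_{k\ge1}q_kx^{k-1},\qquad K(g)=\frac1g+g+\sum_{k\ge1}\widehat W_kg^{k-1}.
\]
In a non-atomic map, the root edge is either a bridge or lies on a unique simple cycle of outer edges. So the map is obtained in a unique way from a single edge, or from a map with a simple boundary, by grafting an arbitrary map in each corner of the root face. Hence $xG=1+G^2+\sum_k\widehat W_kG^k$, that is,
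\begin{equation}\label{eq:KG}
K(G(x))=x
\end{equation}
as formal series in $1/x$. This relation determines the $W_\ell$ recursively, and shows that they are finite.

Put $\kappa=\gamma\sqrt p/\pv$ and $\lambda=(1-\pe)/(2\sqrt3\,\pe)$, and define
\begin{equation}\label{eq:XY}
X(s)=\kappa\Big(\sqrt3+s+\frac{\pv}{s+1}+\frac{1-\pv}{s-1}+\lambda(1-s^2)\Big),\qquad Y(s)=\frac{1-s^2}{2\gamma\sqrt p}.
\end{equation}

\begin{lemma}\label{lem:param}
For $s\in[-\sqrt2,0]\setminus\{-1\}$, the series $K$ converges at $Y(s)$, and $K(Y(s))=X(s)$.
\end{lemma}

\begin{proof}
Let $g=Y(s)$ and $w=\sqrt p\,g=(1-s^2)/(2\gamma)$. By Lemma~\ref{lem:islands},
\[
K(g)=\frac{\sqrt p}{\pv}\Big(\frac{\pv}w+\frac{1-\pe}{\pe}\,w+\Big[w+\sum_{k\ge1}Z_kw^{k-1}\Big]\Big).
\]
The first two terms inside the parentheses are $\gamma\pv\big(\frac1{s+1}-\frac1{s-1}\big)$ and $\gamma\lambda(1-s^2)$. By \eqref{eq:Z}, the bracket is $\gamma\big(\sqrt3-\frac{1+s^3}{1-s^2}\big)=\gamma\big(\sqrt3+s+\frac1{s-1}\big)$.
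\end{proof}

\section{Weights of islands via the roots of a cubic}\label{sec:cubic}

For site percolation $\lambda=0$, and for bond percolation $\pv=1$. In both cases, clearing denominators turns $X(s)=x$ into a monic cubic equation in $s$, whose coefficients are real affine functions of $x$. The phase transition comes from the expansion
\begin{equation}\label{eq:taylor}
X(s)=X(0)+\kappa\big(\delta s^2-s^3+O(s^4)\big),\qquad \delta=2\pv-1-\lambda .
\end{equation}
Indeed $\delta=2p-1$ for site percolation and $\delta=1-\frac{1-p}{2\sqrt3\,p}$ for bond percolation, so $\delta$ has the sign of $p-p_c$.

\subsection{Two roots and their singularities}
Let $J=(-1,1)$ in the site case and $J=(-1,\infty)$ in the bond case. On $J$ we have $X'''<0$, so $X'$ is strictly concave, and it tends to $-\infty$ at both ends. As $X'(0)=0$, it has exactly two zeros $s_1\le s_2$ in $J$, counted with multiplicity. By \eqref{eq:taylor},
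\begin{equation}\label{eq:cases}
s_1<s_2=0\ \text{ if }p<p_c,\qquad s_1=s_2=0\ \text{ if }p=p_c,\qquad 0=s_1<s_2\ \text{ if }p>p_c.
\end{equation}
Put $b=X(s_1)$ and $c=X(s_2)$. Along $J$, the function $X$ decreases from $+\infty$ to $b$, increases to $c$, and then decreases to $-\infty$. Thus $b\le c$, with equality if and only if $p=p_c$.

At both ends of $(-\infty,-1)$ the function $X$ tends to $-\infty$, so it attains a maximum $a=X(s_0)$ on this interval. In the site case it likewise attains a minimum on $(1,\infty)$. We have found four zeros of $X'$ in the site case and three in the bond case, and these are the degrees of its numerator. So $X'$ has no other zero, and all critical values of $X$ are real.

We claim that
\begin{equation}\label{eq:ab}
-b<a<b .
\end{equation}
If $a\ge b$, the cubic $X(s)=b$ would have two roots below $-1$ and a double root at $s_1$, which is impossible. Next let $g=Y(s_1)>0$, and note that $-g=Y(s)$ for $s=-\sqrt{2-s_1^2}<-1$. Lemma~\ref{lem:param} gives
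\[
a+b\ge K(-g)+K(g)=2\sum_{k\text{ odd}}\widehat W_kg^{k-1}>0 .
\]

For non-real $x$ the three roots of the cubic are simple. Since the upper and lower half-planes are simply connected, the roots form three analytic functions on each of them. These extend continuously to the real axis, because the cubic is monic. In particular, a root which is analytic along a real interval extends analytically to both half-planes. We use two such roots.
\begin{itemize}
\item The inverse of $X$ on $(s_0,s_1)\setminus\{-1\}$ is defined on $\mathbb R\setminus[a,b]$. It is analytic at $\infty$ as well, since $-1$ is a simple pole of $X$. It extends to an analytic root $\sigma(x)$ on $\mathbb C\setminus[a,b]$.
\item The inverse of $X$ on $J\cap(s_2,\infty)$ is defined on $(-\infty,c)$. It extends to an analytic root $\tau(x)$ on $\mathbb C\setminus[c,\infty)$.
\end{itemize}
As $x\to+\infty$ we have $\sigma(x)\to-1$, so $Y(\sigma(x))$ tends to $0$ and solves \eqref{eq:KG} by Lemma~\ref{lem:param}. Therefore
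\begin{equation}\label{eq:G}
G(x)=Y(\sigma(x)).
\end{equation}

\begin{lemma}\label{lem:sing}
With $\beta$ and $\beta^*$ as in Proposition~\ref{prop:asymp}, we have $W_\ell\sim Cb^\ell\ell^{-\beta^*}$, and $[x^k]Y(\tau(x))$ is asymptotic to a non-zero multiple of $c^{-k}k^{-\beta}$.
\end{lemma}

\begin{proof}
We expand $Y\circ\sigma$ at $b$ in terms of $\varepsilon=x-b$, and $Y\circ\tau$ at $c$ in terms of $\varepsilon=c-x$. Let $s_*$ be $s_1$ or $s_2$ accordingly, and let $m\in\{2,3\}$ be the order of vanishing of $X-X(s_*)$ at $s_*$. By local inversion, the root $s$ is such that $s-s_*$ is a convergent series in $\varepsilon^{1/m}$ with a non-zero linear term. Let $\varepsilon^\eta$ be the first non-integer power that occurs in $Y(s)$, and recall that $Y$ is proportional to $1-s^2$.
\begin{itemize}
\item If $s_*\ne0$, then $m=2$ and $Y'(s_*)\ne0$, so $\eta=1/2$.
\item If $s_*=0$ and $\delta=0$, then $m=3$, so $\eta=2/3$.
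\item If $s_*=0$ and $\delta\ne0$, then $m=2$. By \eqref{eq:taylor} we have $\delta s^2=\pm\varepsilon/\kappa+s^3+O(s^4)$, so $\eta=3/2$.
\end{itemize}
We now use the transfer theorem \cite[Corollary VI.1]{FS}. It concerns a function which is analytic in a centered disk of radius larger than $\varrho>0$, slit along $[\varrho,\infty)$. If this function equals a polynomial plus $(A+o(1))(1-z/\varrho)^\eta$ as $z\to\varrho$, with $A\neq0$ and $\eta$ not an integer, then its $k$th coefficient is asymptotic to $A\varrho^{-k}k^{-1-\eta}/\Gamma(-\eta)$.

The theorem applies to $Y\circ\tau$ with $\varrho=c$. By \eqref{eq:ab} and \eqref{eq:G}, it applies to $G(1/z)$ with $\varrho=1/b$. The values of $1+\eta$ given by \eqref{eq:cases} are the announced exponents.
\end{proof}

\subsection{Recovering the face weights}
The next lemma is the key step.

\begin{lemma}\label{lem:third}
The power series $Q$ and $Y\circ\tau$ differ by a polynomial.
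\end{lemma}

\begin{proof}
Deleting the root edge of a map gives Tutte's equation
\begin{equation}\label{eq:tutte}
W_{\ell+1}=\sum_{k\ge1}q_kW_{\ell+k-1}+\sum_{i+j=\ell-1}W_iW_j,\qquad \ell\ge0 .
\end{equation}
Divide by $W_{\ell+1}$ and let $\ell\to\infty$. Lemma~\ref{lem:sing} and Fatou's lemma give $\sum_kq_kb^{k-2}\le1$. By \eqref{eq:ab}, the series $Q$ thus converges uniformly on $[a,b]$.

Let $G_\pm=Y(\sigma_\pm)$ be the boundary values of $G$ on $[a,b]$ from above and from below. They are continuous. Apply Cauchy's formula to $G$ and to $G^2$, and shrink the contour onto $[a,b]$:
\[
W_\ell=\frac1{2\pi \mathrm i}\int_a^bx^\ell\,(G_--G_+)\,\dd x,\qquad
\sum_{i+j=\ell-1}W_iW_j=\frac1{2\pi \mathrm i}\int_a^bx^\ell\,(G_-^2-G_+^2)\,\dd x .
\]
Equation \eqref{eq:tutte} now reads
\[
\int_a^bx^\ell\,\big(x-Q-G_+-G_-\big)\,(G_--G_+)\,\dd x=0\qquad\text{for all }\ell\ge0 .
\]
By the Weierstrass approximation theorem, the product of the two parentheses vanishes identically. Since $W_0=1$, there is an open subinterval of $(a,b)$ on which $G_+\ne G_-$. On this interval,
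\begin{equation}\label{eq:cut}
Q(x)=x-Y(\sigma_+(x))-Y(\sigma_-(x)).
\end{equation}
There $\sigma_+$ and $\sigma_-$ are distinct complex conjugate roots of the cubic, so the real root $\tau$ is the third one. The sum $Y(\sigma_+)+Y(\sigma_-)+Y(\tau)$ is a symmetric polynomial in the three roots, hence a polynomial in $x$. So $Q-Y\circ\tau$ agrees with a polynomial on our interval. Being analytic for $|x|<b$, it agrees with that polynomial throughout this disk.
\end{proof}

Proposition~\ref{prop:asymp} follows from Lemmas~\ref{lem:sing} and~\ref{lem:third}, the constant in the estimate for $q_k$ being positive because $q_k>0$.

\begin{remark}
For $p\le p_c$ we have $c=X(0)$. The growth constant $1/(c\sqrt p)$ of the island weights $I_k$ is then
\[
\frac1{\gamma(\sqrt3-1+2p)}\ \text{ (site)},\qquad \frac{2\gamma}{1+(5+2\sqrt3)p}\ \text{ (bond)}.
\]
These values agree with those obtained by computer in \cite{BCM}.
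\end{remark}

\section{On cluster size and criticality}\label{sec:size}

It remains to pass from perimeter to volume, and this step holds for general weights. Let $V_n$ be the total $\bq$-weight of the non-atomic maps with $n$ vertices.

\begin{proposition}[From perimeter to volume]\label{prop:size}
Let $\bq$ be a sequence of positive numbers with $\sum_nnV_n<\infty$. Assume that $W_\ell\sim Cb^\ell\ell^{-\alpha-1/2}$ for some $b>0$ and $\alpha\in[1,2]$.
\begin{enumerate}
\item[(i)] If $\alpha>1$, then $V_n\sim Cn^{-2-1/\alpha}$.
\item[(ii)] If $\alpha=1$ and the radius of convergence of $Q$ exceeds $b$, then $V_n$ decays exponentially.
\end{enumerate}
\end{proposition}

We first recall the enumeration of pointed maps. Let $W_\ell(t)$ be the disk partition function with an extra weight $t$ per vertex, and put
\[
f^\diamond(r,y)=\sum_{k\ge1}q_k\,[u^0]\Big(u+y+\frac ru\Big)^{k-1},\qquad
f^\bullet(r,y)=\sum_{k\ge1}q_k\,[u^1]\Big(u+y+\frac ru\Big)^{k-1}.
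\]
The system $S=f^\diamond(R,S)$, $R=t+Rf^\bullet(R,S)$ has a unique solution $R(t),S(t)$ in formal power series in $t$ and the $q_k$, and its coefficients are non-negative. The bijection of Bouttier, Di Francesco and Guitter \cite{BDG} gives
\begin{equation}\label{eq:BDG}
W_\ell'(t)=[u^0]\big(u+S(t)+R(t)/u\big)^\ell .
\end{equation}
See \cite{BG}, or \cite[Proposition 2 and its proof]{Bud}; the weight $t$ can be absorbed into the $q_k$ by Euler's formula.

\begin{proof}[Proof of Proposition~\ref{prop:size}]
\emph{Reduction to one equation.}
Let $\Sigma(r)$ be the formal solution of $\Sigma=f^\diamond(r,\Sigma)$. Put $\psi(r)=\sum_{j\ge0}f^\bullet(r,\Sigma(r))^j$ and $H(r)=2r+\Sigma(r)^2$. Then $S=\Sigma(R)$, and
\begin{equation}\label{eq:lagrange}
R=t\,\psi(R),\qquad H(R(t))=W_2'(t)=2t+\sum_{n\ge1}nV_nt^{n-1}.
\end{equation}
The last equality comes from gluing together the two edges of a root face of degree $2$, the term $2t$ accounting for the single edge. All these series have non-negative coefficients, so the identities persist when the $q_k$ are given their numerical values.

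By assumption $W_2'(1)<\infty$, so $\rho=R(1)$ and $\Sigma(\rho)$ are finite. The function $R$ is an increasing bijection from $[0,1]$ to $[0,\rho]$. By \eqref{eq:lagrange} we have $\psi(r)\ge r$ on $[0,\rho]$, with equality at $\rho$. Hence $\psi'(\rho)\le1$, where derivatives at $\rho$ are taken from the left. Now $f^\bullet(r,y)$ contains the terms $2q_3y$ and $3q_4r$. The first shows that $\psi$ dominates $2q_3\Sigma$ coefficientwise, so that $\Sigma'(\rho)$ and $H'(\rho)$ are finite. The second shows that all coefficients of $\psi$ are positive.

\smallskip
\emph{A Tauberian estimate.}
Let $b_t=S(t)+2\sqrt{R(t)}$, a continuous and strictly increasing function of $t$. By \eqref{eq:BDG}, the ratio $W_\ell'(t)/b_t^\ell$ is the probability that a lazy simple random walk is at $0$ at time $\ell$. The steps $\pm1$ have probability $\sqrt{R(t)}/b_t$ each, and the step $0$ has positive probability since $S(t)\ge q_1$. This return probability is asymptotic to $(4\pi\ell\sqrt{R(t)}/b_t)^{-1/2}$, uniformly for $t\in[\frac12,1]$. Values of $t$ bounded away from $1$ contribute an exponentially small fraction of both integrals below, so
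\[
W_\ell=\int_0^1W_\ell'(t)\,\dd t\sim C\ell^{-1/2}\int_0^1b_t^\ell\,\dd t .
\]
Comparing with the hypothesis, we get $b_1=b$ and $\int_0^1(b_t/b)^\ell\,\dd t\sim C\ell^{-\alpha}$. By monotonicity this also holds for real $\ell\to\infty$.

Karamata's theorem \cite[Section XIII.5]{Fel} states that a finite measure $\nu$ on $[0,\infty)$ with $\int e^{-\ell h}\nu(\dd h)\sim C\ell^{-\alpha}$ satisfies $\nu([0,h])\sim Ch^\alpha$ as $h\downarrow0$. Take for $\nu$ the image of Lebesgue measure on $[0,1]$ under $t\mapsto\log(b/b_t)$. This gives $1-t\sim C(b-b_t)^\alpha$. Since $\Sigma'(\rho)<\infty$, we also have $b-b_t\sim C(\rho-R(t))$. Therefore
\begin{equation}\label{eq:tauber}
1-t\sim C\,(\rho-R(t))^\alpha\qquad\text{as }t\uparrow1 .
\end{equation}

\smallskip
\emph{Case} (i).
Since $\psi(\rho)=\rho$, there is a random walk $(A_n)$ started at $0$ with $\mathbb E[y^{A_1}]=\psi(\rho y)/(\rho y)$. Its steps take every value in $\{-1,0,1,\dots\}$ with positive probability. When $\rho y=R(t)$, this generating function equals $1/t$. So \eqref{eq:tauber} says that
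\[
\mathbb E[y^{A_1}]=1+(C+o(1))(1-y)^\alpha\qquad\text{as }y\uparrow1 .
\]
It follows that $\mathbb E[\exp(-\mu A_n/n^{1/\alpha})]\to\exp(C\mu^\alpha)$ for every $\mu>0$. Thus $A_n/n^{1/\alpha}$ converges in law to a stable variable of index $\alpha\in(1,2]$, whose density $\varphi$ is bounded, continuous and positive. As the steps have span $1$, Gnedenko's local limit theorem \cite[Theorem 4.2.1]{IL} gives
\[
\sup_{j\in\mathbb Z}\big|n^{1/\alpha}\,\PP(A_n=j)-\varphi(j/n^{1/\alpha})\big|\longrightarrow0 .
\]
Write $H(r)=\sum_jH_jr^j$, and apply Lagrange inversion to \eqref{eq:lagrange}. For $n\ge2$,
\[
(n+1)V_{n+1}=\frac1n[r^{n-1}]H'(r)\psi(r)^n=\frac1n\sum_{j\ge1}jH_j\rho^j\,\PP(A_n=-j).
\]
By dominated convergence, this is asymptotic to $\rho H'(\rho)\varphi(0)\,n^{-1-1/\alpha}$, which proves (i).

\smallskip
\emph{Case} (ii).
The functions $f^\diamond$ and $f^\bullet$ are analytic wherever $|y|+2\sqrt{|r|}$ is smaller than the radius of convergence of $Q$. As $\Sigma(\rho)+2\sqrt\rho=b$, they are analytic near $(\rho,\Sigma(\rho))$. Differentiating $\Sigma=f^\diamond(r,\Sigma)$ at this point gives
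\[
(1-\partial_yf^\diamond)\,\Sigma'(\rho)=\partial_rf^\diamond>0 ,
\]
so $\partial_yf^\diamond\ne1$ there. By the implicit function theorem, $\Sigma$ extends analytically to a neighborhood of $\rho$. So does $r\mapsto r\,(1-f^\bullet(r,\Sigma(r)))$, which is the inverse of $R$, and its derivative at $\rho$ is non-zero by \eqref{eq:tauber} with $\alpha=1$. Hence $R$ and $H\circ R$ are analytic at $t=1$.

By Pringsheim's theorem, a series with non-negative coefficients is singular at its radius of convergence. The series $\sum_nnV_nt^{n-1}$ therefore has radius larger than $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:islands} gives the law of $\fC$ and the bound $\sum_nnV_n<\infty$. In particular $\bq$ is admissible and $\PP(\vv(\fC)=n)\propto V_n$. Proposition~\ref{prop:asymp} shows that $\bq$ is orthodox with the stated exponents. It also shows that Proposition~\ref{prop:size} applies, with $\alpha=\beta^*-\frac12$.

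For $p<p_c$ we have $\alpha=1$, and $Q$ has radius of convergence $c>b$. So $V_n$ decays exponentially and $\bq$ is subcritical. For $p=p_c$ and $p>p_c$ we have $\alpha=7/6$ and $\alpha=2$, which give $V_n\sim Cn^{-20/7}$ and $V_n\sim Cn^{-5/2}$ respectively. In both cases $\sum_nn^2V_n=\infty$, so $\bq$ is critical.
\end{proof}

\begin{remark}
The root face of $\fC$ has degree $\ell$ with probability proportional to $q_\ell W_\ell\sim C(b/c)^\ell\ell^{-\beta-\beta^*}$. This recovers the interface estimates of \cite{BCM}: the decay is of order $\ell^{-10/3}$ at $p_c$, and exponential for every other $p\in(0,1)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AM} M.~Albenque and L.~M\'enard. Geometric properties of spin clusters in random triangulations coupled with an Ising model. arXiv:2201.11922.

\bibitem{Ang} O.~Angel. Growth and percolation on the uniform infinite planar triangulation. \emph{Geom. Funct. Anal.} 13 (2003).

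\bibitem{AC} O.~Angel and N.~Curien. Percolations on random maps I: half-plane models. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 51 (2015).

\bibitem{ANW} M.~R.~Atkin, B.~Niedner and J.~F.~Wheater. Sums of random matrices and the Potts model on random planar maps. arXiv:1511.03657.

\bibitem{BCM} O.~Bernardi, N.~Curien and G.~Miermont. A Boltzmann approach to percolation on random triangulations. \emph{Canad. J. Math.} 71 (2019). arXiv:1705.04064.

\bibitem{BBG} G.~Borot, J.~Bouttier and E.~Guitter. A recursive approach to the $O(n)$ model on random maps via nested loops. \emph{J. Phys. A} 45 (2012).

\bibitem{BGF} G.~Borot and E.~Garcia-Failde. Simple maps, Hurwitz numbers, and topological recursion. \emph{Comm. Math. Phys.} 380 (2020).

\bibitem{BDG} J.~Bouttier, P.~Di Francesco and E.~Guitter. Planar maps as labeled mobiles. \emph{Electron. J. Combin.} 11 (2004), R69.

\bibitem{BG} J.~Bouttier and E.~Guitter. Planar maps and continued fractions. \emph{Comm. Math. Phys.} 309 (2012). arXiv:1007.0419.

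\bibitem{BIPZ} E.~Br\'ezin, C.~Itzykson, G.~Parisi and J.-B.~Zuber. Planar diagrams. \emph{Comm. Math. Phys.} 59 (1978).

\bibitem{Bud} T.~Budd. The peeling process of infinite Boltzmann planar maps. \emph{Electron. J. Combin.} 23 (2016). arXiv:1506.01590.

\bibitem{CK} N.~Curien and I.~Kortchemski. Percolation on random triangulations and stable looptrees. \emph{Probab. Theory Related Fields} 163 (2015).

\bibitem{CLG} N.~Curien and J.-F.~Le Gall. First-passage percolation and local modifications of distances in random triangulations. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 52 (2019). arXiv:1511.04264.

\bibitem{CR} N.~Curien and L.~Richier. Duality of random planar maps via percolation. \emph{Ann. Inst. Fourier} 70 (2020). arXiv:1802.01576.

\bibitem{Fel} W.~Feller. \emph{An Introduction to Probability Theory and Its Applications, Vol.~II}. Second edition, Wiley, 1971.

\bibitem{FS} P.~Flajolet and R.~Sedgewick. \emph{Analytic Combinatorics}. Cambridge University Press, 2009.

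\bibitem{IL} I.~A.~Ibragimov and Yu.~V.~Linnik. \emph{Independent and Stationary Sequences of Random Variables}. Wolters-Noordhoff, 1971.

\bibitem{Kaz} V.~A.~Kazakov. Percolation on a fractal with the statistics of planar Feynman graphs: exact solution. \emph{Modern Phys. Lett. A} 4 (1989).

\bibitem{Kri} M.~Krikun. Explicit enumeration of triangulations with multiple boundaries. \emph{Electron. J. Combin.} 14 (2007), R61.

\bibitem{Men} L.~M\'enard. Percolation probability and critical exponents for site percolation on the UIPT. arXiv:2201.11920.

\end{thebibliography}

\end{document}
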